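\documentclass{article}
\usepackage{amsmath}

\title{Planetary Precession when Distance Takes Only Quantized Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang's quantum-corrected law of gravitation assumes that distance is a whole
multiple of a space quantum $q$, but its precession was calculated with a
continuous distance. We calculate the precession with the quantization kept,
with an explicit error bound at every eccentricity $e$ for which
$q/ep\le10^{-3}$, where $p$ is the semilatus rectum. The term linear in $q$
depends on how the distance is rounded, and can vanish. There is also a term of
order $(q/ep)^{3/2}$, given by the Hurwitz zeta function at $-1/2$, which
oscillates as the apsides move on the scale $q$. We then prove, for
$e\le1/2$, that a variation of this order occurs for every nearly Newtonian
force that is constant on radial cells of width at least $q$. No such force can
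reproduce Einstein's formula uniformly to a higher order.
\end{abstract}

A measurement of length returns a whole number of its smallest unit. Wang [1]
proposed that gravitation is sensitive to this unit, a space quantum $q$, so
that the attraction of the sun per unit mass is
\begin{equation}
F=\frac{\mu}{L(L-q)},\qquad \mu=GM, \label{law}
\end{equation}
where the measured distance $L$ is an integer multiple of $q$. In the orbit
equation of [1], however, $L$ is replaced by the continuous distance $r$. To
first order this gives an advance of $\pi q/p$ per revolution. The purpose of
this paper is to find the precession when $L/q$ remains an integer, and to find
how regular the precession of any law of this kind can be.

Later work does not, to our knowledge, cover this question. Adkins and
McDonnell [2] give the precession of a central perturbation to first order, and
Andreoli [3] gives it to all orders for power laws. Minimal-length theories
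[4,5] deform the equations of motion smoothly. Sanjin\'es, Mamani and Velasco
[6] find precession numerically on a Cartesian lattice, where it comes from the
loss of rotational symmetry. Our force is central but discontinuous, and its
derivative is not small. We use the factorization and first-order integral of
[2], and must bound what they leave out. Zeta values at a square-root endpoint
are familiar from Navot's extension of the Euler--Maclaurin formula [7]. The
Abel inversion in our second argument is classical [8], and has been used to
prove Bertrand's theorem [9]. What we add are the precession law
(\ref{main}) with its error bound, and the lower bound (\ref{floor}).

To use (\ref{law}) we must say how $r$ is rounded. We take
\begin{equation}
L=q\,\lceil r/q-\sigma\rceil,\qquad 0\le\sigma\le1. \label{round}
\end{equation}
The values $\sigma=0,\frac12,1$ mean rounding up, to the nearest multiple, and
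down. The force is constant on each cell between consecutive radii
$(n+\sigma)q$. Energy and angular momentum are conserved, and they determine
the orbit by quadrature.

We first write the orbit equation for a general force. Let $h$ be the angular
momentum per unit mass, let $p$ be a length, and put $x=p/r$ and
$g=r^2F/\mu$. If $\Gamma(x)$ is a primitive of $g$, then
\[
\Big(\frac{dx}{d\theta}\Big)^2={\rm const}+\frac{2\mu p}{h^2}\,\Gamma(x)-x^2 .
\]
Square brackets will denote divided differences. The right side vanishes at two
given points $x_-<x_+$, for a suitable constant, exactly when
$(2\mu p/h^2)\,\Gamma[x_-,x_+]=x_++x_-$. It then equals
$(x_+-x)(x-x_-)(1-K)$, where
\begin{equation}
K=(x_++x_-)\,\frac{\Gamma[x_-,x_+,x]}{\Gamma[x_-,x_+]} . \label{K}
\end{equation}
If $\Gamma[x_-,x_+]>0$ and $\sup|K|<1$, there is therefore a bound orbit with
these apsides. Its precession per revolution is exactly
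\begin{equation}
\Delta=2\int_0^\pi\big[(1-K)^{-1/2}-1\big]\,d\chi,\qquad
x=\frac{x_++x_-}2+\frac{x_+-x_-}2\cos\chi . \label{exact}
\end{equation}
By the eccentricity of the orbit we mean $(x_+-x_-)/(x_++x_-)$.

Now take the force (\ref{law}), (\ref{round}). Prescribe the perihelion and
aphelion as $r_p=p/(1+e)$ and $r_a=p/(1-e)$ with $0<e<1$, so that
$x=1+e\cos\chi$. Put
\[
\kappa=\frac qp,\qquad \lambda=\frac q{ep},\qquad
\alpha=\Big\{\sigma-\frac{r_p}q\Big\},\qquad
\beta=\Big\{\frac{r_a}q-\sigma\Big\},
\]
where braces denote the fractional part. Thus $\alpha q$ and $\beta q$ are the
distances from the two apsides to the first cell boundary met on leaving them.
We assume $\lambda\le10^{-3}$.

Let $t=\{r/q-\sigma\}$, $s=t-\frac12$ and $z=\kappa x\le2\kappa$. Inside a cell,
\[
g=\frac1{\big(1-(\sigma+t)z\big)\big(1-(\sigma+t-1)z\big)} .
\]
The coefficient of $z^k$ is at most $2^{k+1}-1$ in absolute value. Hence
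\begin{equation}
g=1+2\sigma\kappa x+2\kappa xs+\rho,\qquad
|\rho|\le7z^2+\frac{16z^3}{1-2z}\le29\kappa^2 . \label{g}
\end{equation}
Accordingly $\Gamma=x+\sigma\kappa x^2+P+R$, with $P'=2\kappa xs$ and $R'=\rho$.

The sawtooth $s$ has the primitive $t(t-1)/2$ with respect to $r/q$, and this
lies in $[-\frac18,0]$. By the second mean value theorem, every nonnegative
monotone weight $U$ satisfies
\begin{equation}
\Big|\int U\,s\;d(r/q)\Big|\le\tfrac18\sup U \label{bonnet}
\end{equation}
on every interval. Since $dx=-\kappa x^2\,d(r/q)$ and $x\le2$, it follows that
$|P(x)-P(x')|\le2\kappa^2$ on the orbit. We also have $|P'|\le2\kappa$. Together
these give
\[
|P[x,x']|\le2\kappa\min\big(1,\ \kappa/|x-x'|\big).
\]

Put $K_0=2\Gamma[x_-,x_+,x]$, so that $K=K_0/\Gamma[x_-,x_+]$. We apply
$f[x_-,x_+,x]=(f[x,x_+]-f[x_-,x])/2e$ to $P$ and $R$. With
$\phi(\chi)=\min\big(1,\lambda/(1-\cos\chi)\big)$ we get
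\begin{align}
|K_0|&\le2\kappa+58\kappa\lambda+2\lambda\big(\phi(\chi)+\phi(\pi-\chi)\big),
\label{K0}\\
\big|\Gamma[x_-,x_+]-1\big|&\le2\kappa+\kappa\lambda+29\kappa^2\le2.03\kappa .
\label{G1}
\end{align}
In particular $|K|\le0.0062$, so the orbit exists. Taylor's theorem gives
\[
\big|2(1-K)^{-1/2}-2-K_0\big|\le2.04\,\kappa|K_0|+0.77K_0^2 .
\]
The bound (\ref{K0}) reaches the size $\lambda$ only near the apsides. Indeed
$1-\cos\chi\ge2\chi^2/\pi^2$ implies $\int_0^\pi\phi\,d\chi\le4.45\sqrt\lambda$
and $\int_0^\pi\phi^2d\chi\le2.97\sqrt\lambda$. Therefore
\[
\int_0^\pi|K_0|\,d\chi\le6.5\kappa+17.8\lambda^{3/2},\qquad
\int_0^\pi K_0^2\,d\chi\le40.1\kappa^2+71.3\lambda^{5/2},
\]
and, since $\kappa=e\lambda$,
\begin{equation}
\Big|\Delta-\int_0^\pi K_0\,d\chi\Big|\le45\kappa^2+92\lambda^{5/2}
\le(3+45e)\lambda^2 . \label{nonlin}
\end{equation}

Let $Y(x)$ be $\Gamma$ minus its chord through $x_\pm$. Then
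$Y=-\frac12e^2K_0\sin^2\chi$, so $Y\cot\chi$ vanishes at $\chi=0$ and $\pi$. Its
derivative with respect to $\chi$ is $\frac12e^2K_0-eY'(x)\cos\chi$.
Integrating this and using (\ref{g}), we find
\begin{equation}
\int_0^\pi K_0\,d\chi=\frac2e\int_0^\pi g\cos\chi\,d\chi
=2\pi\sigma\kappa+4\lambda J+\frac2e\int_0^\pi\rho\cos\chi\,d\chi , \label{lin}
\end{equation}
where $J=\int_0^\pi xs\cos\chi\,d\chi$. The last term is at most
$116e\lambda^2$ in absolute value.

To calculate $J$ we split the integral at $\chi=\pi/2$ and treat the two halves
together. For the perihelion half put $(x_0,\psi,\gamma)=(1+e,\chi,\alpha)$, and
for the aphelion half put $(x_0,\psi,\gamma)=(1-e,\pi-\chi,\beta)$. The radial
distance from the apsis, in units of $q$, is
\[
\tau=\frac{2\sin^2(\psi/2)}{\lambda xx_0},\qquad
\frac{d\tau}{d\psi}=\frac{\sin\psi}{\lambda x^2}.
\]
In both halves $s\cos\chi=S(\tau)\cos\psi$ almost everywhere, with
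$S(\tau)=\{\tau-\gamma\}-\frac12$. Each half therefore contributes
$\int mUS\,d\tau$, where
\[
U=x_0^2\sqrt{\frac\lambda{2\tau}}
=\frac{\lambda x_0^{5/2}x^{1/2}}{2\sin(\psi/2)},\qquad
m(\psi)=\Big(\frac x{x_0}\Big)^{5/2}\frac{\cos\psi}{\cos(\psi/2)} .
\]
Since $m(0)=1$ and $m(\pi/2)=0$, integration by parts turns this contribution into
\begin{equation}
\int_0^\infty US\,d\tau
+\int_0^{\pi/2}m'(\psi)\int_{\tau(\psi)}^\infty US\,d\tau\;d\psi . \label{parts}
\end{equation}

On $[0,\pi/2]$ the factor $\cos\psi/\cos(\psi/2)$ lies in $[0,1]$, and its
derivative is at most $2\sin(\psi/2)$ in absolute value. Also
$|dx/d\psi|\le2e\sin(\psi/2)$. Hence $U|m'|\le\lambda(x^3+\frac52ex^2)$. By
(\ref{bonnet}), the second terms of (\ref{parts}) for the two halves add up in
absolute value to at most
\begin{equation}
\frac\lambda8\int_0^\pi\Big(x^3+\frac52ex^2\Big)d\chi
\le\frac{\pi\lambda}8(1+5.25e). \label{tail}
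\end{equation}
For the first term, another integration by parts gives
\[
\int_0^{N+\gamma}\frac{S\,d\tau}{\sqrt\tau}
=2\Big[\sum_{n=0}^{N-1}\sqrt{n+\gamma}+\frac12\sqrt{N+\gamma}
-\frac23(N+\gamma)^{3/2}\Big].
\]
As $N\to\infty$ the bracket tends to the Hurwitz zeta value
$Z(\gamma)=\zeta(-\frac12,\gamma)$, by the Euler--Maclaurin formula [10]. Here
$Z(0)=Z(1)$. So the first term of (\ref{parts}) is
$\sqrt{2\lambda}\,x_0^2Z(\gamma)$. Adding the errors in (\ref{nonlin}),
(\ref{lin}) and $4\lambda$ times (\ref{tail}), we have proved our first result.

\medskip
{\em Let $0\le\sigma\le1$, $0<e<1$ and $\lambda=q/ep\le10^{-3}$. Under the force
(\ref{law}), (\ref{round}) there is a bound orbit with apsides $p/(1\pm e)$, and
its precession per revolution is}
\begin{equation}
\boxed{\;\Delta=2\pi\sigma\frac qp+4\sqrt2\Big(\frac q{ep}\Big)^{3/2}
\Big[(1+e)^2Z(\alpha)+(1-e)^2Z(\beta)\Big]+{\cal E}\;} \label{main}
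\end{equation}
{\em with $|{\cal E}|\le(5+170e)\lambda^2$.}
\medskip

The first term is Wang's $\pi q/p$ only for $\sigma=\frac12$. It vanishes for
$\sigma=0$. This is a natural rule, since for it the work done across each cell
is exactly the Newtonian difference $\mu/(L-q)-\mu/L$. So quantization alone
does not imply an advance linear in $q$.

The second term is present for every rule. By Hurwitz's formula [10],
\[
Z(\gamma)=\frac1{2\sqrt2\,\pi}\sum_{n\ge1}
\frac{\cos(2\pi n\gamma-3\pi/4)}{n^{3/2}} .
\]
On $(0,1)$ we have $Z''=-\frac14\zeta(\frac32,\gamma)<0$. Thus $Z$ has its
minimum $\zeta(-\frac12)\approx-0.2079$ at the endpoints, and a single maximum,
about $0.0934$, near $\gamma=0.303$. Moving each apsis through one cell sweeps
the second term over the range from about $-2.352$ to $+1.056$, in units of
$(1+e^2)\lambda^{3/2}$. If $\alpha$ and $\beta$ are independent and uniform, its
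mean is zero, and by Parseval's identity its standard deviation is
\[
\frac2\pi\sqrt{\zeta(3)\,(1+6e^2+e^4)}\;\lambda^{3/2}.
\]
Its range is comparable to Wang's whole effect when $e$ is of order
$(q/p)^{1/3}$. For $\sigma=0$ and small $\lambda$, the precession itself changes
sign as the apsides move through a cell.

One may hope to remove this irregularity by choosing other cells, or other
values of the force on them. We now show that this is impossible. Fix $h$, and
from here on let $p=h^2/\mu$. Let $0<e\le\frac12$, $\lambda=q/ep\le10^{-3}$ and
$\epsilon=e/1000$. We assume only that $F$ is constant on each interval of some
partition of the $r$ axis into cells of width at least $q$, and that
\begin{equation}
|g-1|\le\epsilon\qquad\text{for }|x-1|\le1.01e . \label{hyp}
\end{equation}
The idea is that the radial excursion of the orbit is a half-integral of its
precession, while inside a cell this excursion has the wrong curvature as a
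function of energy.

The orbit equation is now
\[
\tfrac12(dx/d\theta)^2+W(x)=w,\qquad W(x)=\int_1^x\big(x'-g(x')\big)\,dx' .
\]
By (\ref{hyp}), $|W-\frac12(x-1)^2|\le\epsilon|x-1|$. Consider the levels $w$
between $w_1=e^2/8$ and $w_2=e^2/2$, and write $v=\sqrt{2w}$. In the range
(\ref{hyp}), $W$ decreases for $x<1-\epsilon$, increases for $x>1+\epsilon$, and
is below $w_1$ in between. So there are exactly two turning points $x_\pm(w)$,
and
\begin{equation}
\big||x_\pm-1|-v\big|\le1.01\epsilon,\qquad
\big||W'(x_\pm)|-v\big|\le2.01\epsilon . \label{turn}
\end{equation}
These orbits have eccentricities between $0.49e$ and $1.01e$. In (\ref{K}) we
have $|\Gamma[x_-,x_+,x]|\le2\epsilon/(x_+-x_-)$ and
$\Gamma[x_-,x_+]\ge1-\epsilon$. Hence $|K|\le0.0041$, and (\ref{exact}) gives
$|\Delta(w)|\le0.013$. Let $\Omega$ be the difference between the supremum and
the infimum of $\Delta$ on $[w_1,w_2]$, and let $\Delta_0$ be their average.

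We start from $2\pi+\Delta(w')=\sqrt2\int_{W<w'}(w'-W)^{-1/2}dx$. Multiply by
$(w-w')^{-1/2}$, integrate over $w_1<w'<w$, and exchange the two integrals. With
$y=w-w_1$ and $f=\sqrt{(w_1-W)_+}$, the result is
\[
x_+-x_-=\frac1{\sqrt2\,\pi}\int_{w_1}^w\frac{2\pi+\Delta(w')}{\sqrt{w-w'}}\,dw'
+\frac2\pi\int\arctan\frac f{\sqrt y}\,dx .
\]
The same identity holds for Newton's law, with $x_+-x_-=2v$, $\Delta=0$, and $f$
replaced by $f_0=\sqrt{(w_1-\frac12(x-1)^2)_+}$. Subtracting, we find that
$\Psi=x_+-x_--2v$ satisfies
\begin{equation}
\Psi(w)=\frac1{\sqrt2\,\pi}\int_{w_1}^w
\frac{\Delta(w')-\Delta_0}{\sqrt{w-w'}}\,dw'+H(w), \label{abel}
\end{equation}
where
\[
H=\frac{\sqrt2}\pi\Delta_0\sqrt y
+\frac2\pi\int\Big(\arctan\frac f{\sqrt y}-\arctan\frac{f_0}{\sqrt y}\Big)dx .
\]

Put $d=0.99(1-e)^2e^2\lambda$, and restrict $w$ to $I=[w_2-2d,w_2]$. There
$y\ge0.37e^2$ and $v\ge0.9979e$. We first show that $H''$ is small on $I$. With
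$k=f/\sqrt y$,
\[
\Big|\partial_f\partial_y^2\arctan\frac f{\sqrt y}\Big|
=\frac{|3-6k^2-k^4|}{4(1+k^2)^3}\,y^{-5/2}\le\frac34\,y^{-5/2}.
\]
Both $f$ and $f_0$ vanish for $|x-1|>0.51e$. Elsewhere both lie between the two
functions $\sqrt{(w_1\pm\eta-\frac12(x-1)^2)_+}$, where $\eta=0.51\epsilon e$.
These have the integrals $\pi(w_1\pm\eta)/\sqrt2$, so
$\int|f-f_0|\,dx\le\sqrt2\,\pi\eta$. Therefore
\begin{equation}
|H''|\le\frac{\sqrt2}{4\pi}(0.013)\,y^{-3/2}+\frac3{\sqrt2}\,\eta\,y^{-5/2}
\le\frac{0.02}{e^3}\qquad\text{on }I. \label{H}
\end{equation}

Next we find an interval of levels on which neither apsis changes cell. On $I$,
(\ref{turn}) gives
\[
0.9958e\le|W'(x_\pm)|\le1.0021e,\qquad x_\pm\ge0.9989(1-e).
\]
Two cell boundaries $x,x'$ satisfy $|x-x'|\ge xx'e\lambda$. So the levels at
which $x_-$ meets a boundary are more than $d$ apart, and the same holds for
$x_+$. Hence $I$ contains an open interval of length $d$ with no level of the
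first kind and at most one of the second. It thus contains an interval
$(w_*-\delta,w_*+\delta)$, with $\delta=d/4$, that has no level of either kind.

Inside a cell $g$ is proportional to $x^{-2}$, so $W''=1+2g/x$. Differentiating
$W(x_\pm)=w$ twice, we obtain on this interval
\begin{equation}
-\Psi''=\sum_\pm\frac{1+2g(x_\pm)/x_\pm}{|W'(x_\pm)|^3}-\frac2{v^3}
\ge\frac{5.99}{(1.0021e)^3}-\frac2{(0.9979e)^3}\ge\frac{3.93}{e^3}. \label{curv}
\end{equation}
Here we used $1/x_++1/x_-\ge4/(x_++x_-)\ge2/(1+1.01\epsilon)$. The two apsides
contribute with the same sign, which is why no choice of the force can make them
cancel.

Finally we take the second difference of (\ref{abel}) at $w_*$ with step
$\delta$. By (\ref{H}) and (\ref{curv}), the second difference of $\Psi-H$
exceeds $3.9\,\delta^2/e^3$ in absolute value. In the integral we have
$|\Delta-\Delta_0|\le\Omega/2$, and the kernel becomes
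\[
(u+\delta)_+^{-1/2}-2u_+^{-1/2}+(u-\delta)_+^{-1/2},\qquad u=w_*-w',
\]
where $u_+^{-1/2}$ is zero for $u\le0$. This kernel has constant sign on each of
$(-\delta,0)$, $(0,\delta)$ and $(\delta,\infty)$. Its integrals there are $2$,
$2\sqrt2-6$ and $4-2\sqrt2$, times $\sqrt\delta$. Consequently
\[
\frac{3.9\,\delta^2}{e^3}\le\frac{12-4\sqrt2}{2\sqrt2\,\pi}\,\Omega\sqrt\delta
\le0.714\,\Omega\sqrt\delta ,
\]
so that $\Omega\ge0.67(1-e)^3\lambda^{3/2}$. This proves our second result.

\medskip
{\em Let $p=h^2/\mu$, $0<e\le\frac12$ and $q/ep\le10^{-3}$. Let a central force
be constant on radial cells of width at least $q$, and satisfy (\ref{hyp}) with
$\epsilon=e/1000$. Then there are two orbits with angular momentum $h$, and with
eccentricities between $0.49e$ and $1.01e$, whose precessions satisfy}
\begin{equation}
\boxed{\;|\Delta_1-\Delta_2|>\frac23(1-e)^3\Big(\frac q{ep}\Big)^{3/2}\;}
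\label{floor}
\end{equation}
\medskip

Einstein's value $6\pi\mu^2/h^2c^2$ is the same for all orbits with a given $h$.
So is Wang's value. One of the two orbits must therefore miss any such formula
by more than half the right side of (\ref{floor}).

The order in (\ref{floor}) is the best possible. By (\ref{g}), the law
(\ref{law}), (\ref{round}) satisfies (\ref{hyp}) once
$\lambda\le2\times10^{-4}$. By (\ref{G1}), the two meanings of $p$ then agree up
to a factor $1+O(\kappa)$. So (\ref{main}) bounds the spread of the precession
over the same orbits by a constant times $\lambda^{3/2}$.

We can now evaluate these formulas for the planets considered in [1], where a
different quantum was assigned to each planet. The first term of (\ref{main})
equals Einstein's value for all planets at once if and only if
$\sigma q=3GM/c^2=4.43$ km. This is a fit of one constant, not a derivation of
general relativity. Table 1 uses $\sigma=\frac12$ and $q=8.86$ km. The smallest
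quantum that gives the fit is $4.43$ km, with $\sigma=1$, and it reduces the
second term only by the factor $2^{3/2}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Mercury & Venus & Earth\\ \hline
$p$ ($10^7$ km) & 5.546 & 10.820 & 14.956\\ \hline
$e$ & 0.20563 & 0.00677 & 0.01671\\ \hline
revolutions per century & 415.2 & 162.55 & 100.0\\ \hline\hline
value in [1], fitted to Mercury & 43.08 & 20.18 & 12.30\\ \hline
first term of (\ref{main}), and relativity & 42.98 & 8.62 & 3.84\\ \hline
second term, minimum & $-0.144$ & $-3.32$ & $-0.324$\\ \hline
second term, maximum & $+0.065$ & $+1.49$ & $+0.145$\\ \hline
bound on $|{\cal E}|$ & 0.0021 & 0.031 & 0.0021\\ \hline
unavoidable spread (\ref{floor}) & 0.019 & 0.92 & 0.087\\ \hline
\end{tabular}
\caption{Precession in seconds of arc per century, for $q=8.86$ km.}
\end{table}

The table describes a single planet in a fixed central field. Other planets
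move the apsides by much more than $q$, and so change $\alpha$ and $\beta$ from
one revolution to the next. We have not treated that problem, and we do not
claim an observational bound on $q$. Within the central-field model the
conclusion is definite. A space quantum can imitate the relativistic advance in
the mean, given a suitable rounding rule. It then also makes the precession of
an orbit like that of Venus range from about $5.3''$ to $10.1''$ per century as
the apsides shift by less than nine kilometres. No nearly Newtonian force that
depends only on the quantized distance can remove a variation of order
$(q/ep)^{3/2}$.

\bigskip
{\bf REFERENCES}

1. Z. Wang, {\it Calculation of Planetary Precession with Quantum-corrected
Newton's Gravitation} (arXiv preprint, April 1998)

2. G. S. Adkins and J. McDonnell, {\it Orbital precession due to central-force
perturbations}, Phys. Rev. D {\bf 75}, 082001 (2007), arXiv:gr-qc/0702015

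3. M. Andreoli, {\it Perihelion precession in non-Newtonian central potentials},
arXiv:2504.07690 (2025)

4. S. Benczik, L. N. Chang, D. Minic, N. Okamura, S. Rayyan and T. Takeuchi,
{\it Short distance versus long distance physics: the classical limit of the
minimal length uncertainty relation}, Phys. Rev. D {\bf 66}, 026003 (2002)

5. M. Samar and M. Seniak, {\it Minimal Length Effects on Keplerian Scattering
and Gravitational Lensing}, arXiv:2604.01177 (2026)

6. D. Sanjin\'es, E. Mamani and J. Velasco, {\it The Kepler problem on the
lattice}, arXiv:2406.19423 (2024)

7. I. Navot, {\it An extension of the Euler--Maclaurin summation formula to
functions with a branch singularity}, J. Math. and Phys. {\bf 40}, 271 (1961)

8. L. D. Landau and E. M. Lifshitz, {\it Mechanics}, 3rd ed., Sec. 12
(Pergamon, 1976)

9. Y. Tikochinsky, {\it A simplified proof of Bertrand's theorem}, Am. J. Phys.
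{\bf 56}, 1073 (1988)

10. T. M. Apostol, {\it Introduction to Analytic Number Theory}, Ch. 12
(Springer-Verlag, 1976)

\end{document}
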